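\documentclass[aps,pra,preprint,eqsecnum,tightenlines]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cD}{{\cal D}}
\newcommand{\ER}{E_{\mathbb R}}
\newcommand{\EC}{E_{\mathbb C}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Entanglement of Formation of Many Copies of an Arbitrary State of Two Rebits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the entanglement of formation of many copies of a state in quantum theory over the real numbers. Caves, Fuchs, and Rungta [Found.\ Phys.\ Lett.\ {\bf 14}, 199 (2001)] found it for one copy of any state of two rebits, in terms of a real concurrence that generally exceeds Wootters's complex one. We find it for $n$ copies of any such state, with a total error that vanishes as $n$ grows. When the two concurrences agree, the real and complex entanglements of formation agree for every $n$. When they differ, by however little, the real value exceeds the complex one by a single ebit, up to a correction $O((\ln n)^2/n)$. The second case includes every entangled two-rebit state of full rank.
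\end{abstract}

\maketitle

\section{Introduction}

Entanglement can be defined in any quantum theory with a tensor product, but the amount that a given state contains depends on the field of scalars. Over the real numbers there are mixed states that are maximally entangled, and entanglement can be shared without limit \cite{CFR,WoottersSharing}. Yet a real theory can imitate the complex one, provided the parties share a reference for the sign of $i$ \cite{MMG}. Such a reference is an entangled state worth one ebit, and using it does not use it up \cite{WGS}. Is it merely one convenient way of coping with real amplitudes, or must every economical real description of a large system pay for it in full?

This paper answers that question for the entanglement of formation of pairs of rebits, the systems with a two-dimensional real Hilbert space. Caves, Fuchs, and Rungta \cite{CFR} evaluated the entanglement of formation of one pair, noting that its meaning for many pairs hinged on an unsettled additivity question. We evaluate it for $n$ identical pairs, including the term that does not grow with $n$.

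Some definitions and earlier results are needed to state the answer. The entanglement $E(\Psi)$ of a unit vector shared by Alice and Bob is the von Neumann entropy, in bits, of either marginal. We extend it to unnormalized vectors by $E(c\Psi)=|c|^2E(\Psi)$. A real density operator $\rho$ has two entanglements of formation,
\begin{equation}
E_{\mathbb F}(\rho)=\min\Bigl\{\sum_e E(\Psi_e)\;:\;
\rho=\sum_e|\Psi_e\rangle\langle\Psi_e|\Bigr\}\;,
\qquad {\mathbb F}={\mathbb R},{\mathbb C}\;,
\label{eq:roof}
\end{equation}
according to whether the vectors $\Psi_e$ must be real or may be complex \cite{BDSW,CFR}. Clearly $\ER\ge\EC$.

For one pair, both are given by the strictly increasing, convex function
\begin{equation}
\cE(c)=H\!\left(\frac{1+\sqrt{1-c^2}}{2}\right)\;,\qquad 0\le c\le1\;,
\end{equation}
where $H$ is the binary entropy. Let $\nu_1,\ldots,\nu_4$ be the eigenvalues of the real symmetric matrix $\tau=\rho^{1/2}(\sigma_y\otimes\sigma_y)\rho^{1/2}$, with $|\nu_1|$ the largest in magnitude. The results of Ref.~\cite{CFR} and of Wootters \cite{Wootters} are, respectively,
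\begin{align}
\ER(\rho)&=\cE(C)\;,&
C&=|\tr(\rho\,\sigma_y\otimes\sigma_y)|=|\nu_1+\nu_2+\nu_3+\nu_4|\;,
\label{eq:CFR}\\
\EC(\rho)&=\cE(C_W)\;,&
C_W&=\max(0,|\nu_1|-|\nu_2|-|\nu_3|-|\nu_4|)\le C\;.
\label{eq:Wootters}
\end{align}

Many copies are harder to treat, because the vectors in Eq.~(\ref{eq:roof}) can entangle different pairs. In the complex theory the asymptotic cost of preparing $\rho$ is $\lim_n\EC(\rho^{\otimes n})/n$ \cite{HHT}, and $\EC$ is not additive in general \cite{Shor,Hastings}. For two qubits, additivity was proved only recently, by Dong {\it et al.}\ \cite{Dong} and by Lin \cite{Lin}. Adesso and Fang \cite{AF} and Goel \cite{Goel} extended it to a qubit paired with a system of any dimension. Combining complex additivity with the shared reference of Ref.~\cite{MMG}, one readily finds that
\begin{equation}
\delta_n\equiv\ER(\rho^{\otimes n})-n\,\cE(C_W)
\qquad\mbox{satisfies}\qquad 0\le\delta_n\le1\;.
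\label{eq:window}
\end{equation}
Thus it is $C_W$, and not $C$, that fixes the real entanglement per copy. We regard Eq.~(\ref{eq:window}) as a corollary of existing work. It leaves open the very quantity that separates the two theories, namely, where in this interval $\delta_n$ lies.

In Sec.~\ref{sec:main} we show that only the endpoints survive. For every two-rebit state,
\begin{align}
C=C_W\quad&\Longrightarrow\quad\delta_n=0\quad\mbox{for all $n$}\;,
\label{eq:zero}\\
C>C_W\quad&\Longrightarrow\quad
1-A\,\frac{(\ln n)^2}{n}\le\delta_n\le1\quad\mbox{for all $n\ge2$}\;,
\label{eq:one}
\end{align}
where $A$ depends only on $\rho$. The lower bound in Eq.~(\ref{eq:one}) is our main result. For $C_W=0$ we show that the convergence is exponentially fast. Consequences and remaining questions are taken up in Sec.~\ref{sec:disc}.

The Werner states give a first illustration. A singlet mixed with white noise,
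\begin{equation}
\rho=w|\Psi^-\rangle\langle\Psi^-|+\tfrac14(1-w)\,I\otimes I\;,\qquad 0\le w\le1\;,
\end{equation}
has $C=w$ and $C_W=\max(0,(3w-1)/2)$. At $w=1$, the real entanglement of formation of $n$ copies is exactly $n$. For every $1/3\le w<1$, however, it is
\begin{equation}
n\,\cE\!\left(\frac{3w-1}{2}\right)+1-o(1)\;.
\end{equation}
The slightest noise calls for the whole reference ebit, and no part of that ebit can be borrowed from the extensive entanglement already present.

\section{Many-Copy Entanglement of Formation}
\label{sec:main}

We begin by recording two results from the complex theory. We next dispose of the cases $C=C_W$ and $C_W=0$, and we then prove the main result for the remaining states.

The first result is strong superadditivity (Theorem~1 of Ref.~\cite{Dong}; see also Ref.~\cite{Lin}). In iterated form it says that a complex unit vector $\Phi$ on any number of qubit pairs, with pair marginals $\omega_i$, obeys
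\begin{equation}
E(\Phi)\ge\sum_i\EC(\omega_i)\;.
\label{eq:ssa}
\end{equation}
The second is the two-column case of Theorem~2 of Adesso and Fang \cite{AF}, the entropic form of a conjecture of Audenaert \cite{Audenaert}. Single out one pair, choose any orthonormal basis for each of its qubits, and write the unit vector as $\Phi=\sum_{a,b=\pm}|a\rangle|b\rangle\otimes\Phi_{ab}$, with $p_{ab}=\|\Phi_{ab}\|^2$. Then
\begin{equation}
E(\Phi)\ge\sum_{a,b}E(\Phi_{ab})
+\cE\Bigl(2\bigl|\sqrt{p_{++}p_{--}}-\sqrt{p_{+-}p_{-+}}\bigr|\Bigr)\;.
\label{eq:AF}
\end{equation}
The last term is the entanglement of the two-qubit vector with amplitudes $\sqrt{p_{ab}}$.

We also use the fact that a local measurement cannot raise the average entanglement of a pure state, which follows from concavity of the entropy. Real Kraus operators take real ensembles to real ensembles, so real local operations cannot raise $\ER$ on average. From now on $|\pm\rangle=(|0\rangle\pm i|1\rangle)/\sqrt2$ are the eigenvectors of $\sigma_y$, which complex conjugation interchanges. On $n$ pairs we write $x=(x_1,\ldots,x_n)$ for Alice's $\sigma_y$ observables, or for their values $\pm1$, and $y=(y_1,\ldots,y_n)$ for Bob's. By applying $\sigma_z$ to Bob's rebit if necessary, we arrange that $\tr(\rho\,\sigma_y\otimes\sigma_y)=C$.

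The lower bound in Eq.~(\ref{eq:window}) follows by averaging Eq.~(\ref{eq:ssa}) over an ensemble and using the convexity of $\EC$. For the upper bound we use the encoding of Ref.~\cite{MMG}. Given a complex unit vector $\psi$, supply each party with one more rebit and form
\begin{equation}
\frac{1}{\sqrt2}\Bigl(|\psi\rangle|+\rangle|+\rangle+|\psi^*\rangle|-\rangle|-\rangle\Bigr)\;.
\end{equation}
This vector is real and has entanglement $E(\psi)+1$. Measuring the added rebits in the basis $|0\rangle,|1\rangle$ yields a real ensemble for the real part of $|\psi\rangle\langle\psi|$, with no greater average entanglement. Doing this for each member of an optimal complex ensemble shows that $\ER\le\EC+1$ for real states in any dimension. Product ensembles give $\EC(\rho^{\otimes n})\le n\cE(C_W)$, and Eq.~(\ref{eq:window}) follows. Real product ensembles give $\ER(\rho^{\otimes n})\le n\cE(C)$, which proves Eq.~(\ref{eq:zero}).

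Consider next the states
\begin{equation}
\rho_\alpha=\tfrac14\bigl(I\otimes I+\alpha\,\sigma_y\otimes\sigma_y\bigr)\;,
\qquad 0\le\alpha\le1\;,
\end{equation}
for which the problem can be solved at every $n$. The operator $\rho_\alpha^{\otimes n}$ is diagonal in $x$ and $y$. Its eigenvalue is $2^{-n}\mu_j$, where $j$ is the number of pairs with $x_i\ne y_i$ and $\mu_j=2^{-n}(1+\alpha)^{n-j}(1-\alpha)^j$. The projector onto the span of $|x\rangle$ and $|{-x}\rangle$ is real. Each party's real Hilbert space is therefore an orthogonal sum of rebits, and on each of Alice's the operator $|x\rangle\langle x|-|{-x}\rangle\langle{-x}|$ acts as $\pm\sigma_y$; likewise for Bob. The state is block diagonal in these decompositions, and a block containing a string with $j$ disagreements is a two-rebit state with concurrence $c_j=|\mu_j-\mu_{n-j}|/(\mu_j+\mu_{n-j})$.

The average of $\ER$ over the blocks is an upper bound on $\ER(\rho_\alpha^{\otimes n})$ by convexity. It is also a lower bound, because real local measurements reveal the block. Hence Eq.~(\ref{eq:CFR}) gives
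\begin{equation}
\ER(\rho_\alpha^{\otimes n})
=\sum_{j=0}^n\binom nj\frac{\mu_j+\mu_{n-j}}2\,\cE(c_j)
\ge1-\sum_{j=0}^n\binom nj\sqrt{\mu_j\mu_{n-j}}
=1-(1-\alpha^2)^{n/2}\;,
\label{eq:alpha}
\end{equation}
where terms of zero weight are omitted. The inequality uses $\cE(c)\ge1-\sqrt{1-c^2}$, a consequence of the concavity of $H$.

Now let Alice and Bob independently apply $I$ or $i\sigma_y$, with equal probabilities, to an arbitrary two-rebit state. This real operation removes every Pauli term containing $\sigma_x$ or $\sigma_z$ and leaves $\rho_\alpha$ with $\alpha=C$. Consequently
\begin{equation}
\ER(\rho^{\otimes n})\ge1-(1-C^2)^{n/2}\;,
\label{eq:sep}
\end{equation}
which proves Eq.~(\ref{eq:one}) when $C_W=0$.

For the rest of the section we assume that $C>C_W>0$, and we put $\Delta=C-C_W$. The previous argument is now useless, since it discards the entanglement of order $n$ on top of which one ebit is to be found. Our first task is to subtract that entanglement by means of a linear functional. We construct a Hermitian operator $V$ on one pair such that
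\begin{equation}
\tr(\omega V)\le C_W(\omega)\quad\mbox{for every two-qubit state $\omega$}\;,
\qquad\tr(\rho V)=C_W\;.
\label{eq:V}
\end{equation}
The construction is a real version of the normal form of Ref.~\cite{VDD}.

Write $G=\sigma_y\otimes\sigma_y$, a real symmetric matrix of signature $(2,2)$. Applying $\rho^{1/2}$ to real orthonormal eigenvectors of $\tau$ gives real vectors $w_j$ with $\rho=\sum_jw_jw_j^T$ and $w_i^TGw_j=\nu_j\delta_{ij}$. Since $C_W>0$, the eigenvalue $\nu_1$ has the sign of $\tr\tau$ and is positive. Since $C>C_W$, another eigenvalue is positive too; call it $\nu_2$. Put $f_j=w_j/\sqrt{\nu_j}$ for $j=1,2$. The $G$-orthogonal complement of $f_1$ and $f_2$ is a plane on which $G$ is negative definite. It contains $w_3$ and $w_4$, so $\nu_3,\nu_4\le0$. Choose a real basis $f_3,f_4$ of this plane with $f_i^TGf_j=-\delta_{ij}$, and for complex $v=\sum_jv_jf_j$ define
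\begin{equation}
\langle v|V|v\rangle\equiv|v_1|^2-|v_2|^2-|v_3|^2-|v_4|^2
\le|v_1^2+v_2^2-v_3^2-v_4^2|=|v^TGv|\;.
\end{equation}
Because $C_W(\omega)$ is the minimum of $\sum|v^TGv|$ over decompositions $\omega=\sum|v\rangle\langle v|$ \cite{Wootters}, the inequality in Eq.~(\ref{eq:V}) follows. Moreover, $\tr(\rho V)=\nu_1-\nu_2+\nu_3+\nu_4=C_W$.

Let $\ell(c)=\cE(C_W)+\lambda(c-C_W)$ be the tangent to $\cE$ at $C_W$. Its slope $\lambda$ is finite and positive, since $0<C_W<1$. Define
\begin{equation}
W=\ell(V)\;,\qquad N=G-V\;,
\end{equation}
so that $\tr(\rho W)=\cE(C_W)$ and $\tr(\rho N)=\Delta$. Convexity of $\cE$ and Eq.~(\ref{eq:V}) give $\tr(\omega W)\le\EC(\omega)$ for all $\omega$. We write $\av O_\Phi=\langle\Phi|O|\Phi\rangle$ whether or not $\Phi$ is normalized, and we define the {\it excess\/} of a vector on any number of pairs to be
\begin{equation}
\cD(\Phi)\equiv E(\Phi)-\sum_i\av{W_i}_\Phi\ge0\;.
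\label{eq:excess}
\end{equation}
The inequality follows from Eq.~(\ref{eq:ssa}) and holds for complex vectors. For an optimal real ensemble for $\rho^{\otimes n}$,
\begin{equation}
\delta_n=\sum_e\cD(\Psi_e)\;.
\label{eq:deltasum}
\end{equation}

The plan is as follows. Alice measures $\Psi_e$ so gently that $\sum_iW_i$ barely changes, until her string $x$ has no macroscopic fluctuations about its mean $m$. Any part of the resulting state in which Bob's string $y$ fails to point along $m$ turns out to have a large excess. If $y$ does point along $m$, then Alice has learned one bit about Bob, for whom $y$ and $-y$ were equally likely, and learning that bit removes one ebit. These measurements are only a device for estimating the entropy of $\Psi_e$, so they are free to be complex. Four estimates are needed.

The first estimate concerns measuring $x_i$ and $y_i$ and then discarding pair $i$. {\it For any unit vector $\Phi$, the four resulting vectors satisfy}
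\begin{equation}
\cD(\Phi)\ge\sum_{a,b}\cD(\Phi_{ab})
+\lambda\Bigl(\av{N_i}_\Phi-\av{x_i}_\Phi\av{y_i}_\Phi\Bigr)\;.
\label{eq:onepair}
\end{equation}
To see this, put $g=\sqrt{p_{++}p_{--}}$ and $g'=\sqrt{p_{+-}p_{-+}}$. The covariance of the outcomes is
\begin{equation}
\kappa\equiv\av{G_i}_\Phi-\av{x_i}_\Phi\av{y_i}_\Phi=4(g^2-g'^2)\;.
\end{equation}
Since $g+g'\le1/2$, we have $2|g-g'|\ge|\kappa|$, an instance of the bound on correlations by concurrence in Ref.~\cite{VPC}. The last term of Eq.~(\ref{eq:AF}) is therefore at least $\cE(|\kappa|)\ge\ell(\kappa)$. The expectations of $W_j$ for $j\ne i$, summed over the outcomes, are unchanged, and $\ell(\kappa)-\av{W_i}_\Phi=\lambda(\kappa-\av{V_i}_\Phi)$. This proves Eq.~(\ref{eq:onepair}).

The second estimate accumulates this gain over many pairs. Fix $t,\gamma>0$. For a unit vector $\Phi$ on $n$ pairs, let
\begin{equation}
m_i=\av{x_i}_\Phi\;,\qquad s_u=\frac{u\cdot(x-m)}n\;,\qquad
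r=\frac{m\cdot y}n\;,\qquad\overline N=\frac1n\sum_iN_i\;.
\end{equation}
We call $\Phi$ {\it sharp\/} if
\begin{equation}
\av{e^{ts_u}}_\Phi\le e^{t\gamma}\qquad\mbox{for all }u\in\{-1,0,1\}^n\;.
\label{eq:sharp}
\end{equation}
{\it Let $\Phi$ be sharp, let $B$ be an operator on Bob's side with $\|B\|\le1$, and put $\Xi=B\Phi$ and $p=\|\Xi\|^2$. Then, for every integer $1\le k\le n/2$,}
\begin{equation}
\cD(\Xi)\ge\lambda k\left[\av{\overline N-r}_\Xi-2\gamma p
-\frac2t\Bigl(kp\ln4+p\ln\frac1p\Bigr)\right]\;.
\label{eq:manypairs}
\end{equation}
Here $m$ and $r$ still refer to $\Phi$, and $p\ln(1/p)=0$ at $p=0$.

To prove this, choose an ordered list of $k$ distinct pairs uniformly at random. Apply Eq.~(\ref{eq:onepair}) to these pairs one after another, in every branch, and at the end drop the remaining excesses, which are nonnegative. Consider one step, with $J$ the set of pairs already measured and $i\notin J$ the next pair. The earlier outcomes $z$, at most $4^k$ in number, have left vectors $\Xi_z$ whose weights $q_z=\|\Xi_z\|^2$ sum to $p$. Discard those of zero weight, and let $m_i(z)=\av{x_i}_{\Xi_z}/q_z$. Since $|y_i|=1$, this step contributes at least
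\begin{equation}
\lambda\Bigl[\av{N_i-m_iy_i}_\Xi-\sum_zq_z|m_i(z)-m_i|\Bigr]\;.
\label{eq:step}
\end{equation}
The first term does not depend on $J$, and its average over the list is $\av{\overline N-r}_\Xi$.

For the second term, fix $J$ and $z$, and let $u_i$ be the sign of $m_i(z)-m_i$ for $i\notin J$ and zero for $i\in J$. The operator $e^{ts_u/2}$ acts only on Alice's unmeasured qubits. It commutes with $B$ and with the projection onto $z$, and both of these are contractions. Jensen's inequality and sharpness thus give
\begin{equation}
q_z\exp\biggl(\frac tn\sum_{i\notin J}|m_i(z)-m_i|\biggr)
\le\av{e^{ts_u}}_{\Xi_z}\le\av{e^{ts_u}}_\Phi\le e^{t\gamma}\;.
\end{equation}
At least $n/2$ pairs lie outside $J$, so the average of $|m_i(z)-m_i|$ over them is at most $2\gamma+(2/t)\ln(1/q_z)$. Finally, $\sum_zq_z\ln(1/q_z)\le p\ln(4^k/p)$. Adding the $k$ averaged contributions~(\ref{eq:step}) yields Eq.~(\ref{eq:manypairs}).

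The third estimate says that a slowly varying measurement hardly affects any one or two pairs. It is a discrete analogue of the IMS localization formula \cite{CFKS}. Suppose Alice's two Kraus operators are real functions of $x$, so that $K(x)=(K_0(x),K_1(x))$ is a unit vector in the plane. Let $x^F$ denote $x$ with the entries in the set $F$ reversed, and define the {\it disturbance\/} of the measurement on $\Phi$ by
\begin{equation}
\eta=\max_{|F|\le2}\,\bigl\langle|K(x)-K(x^F)|^2\bigr\rangle_\Phi\;.
\end{equation}
{\it If an operator $O$ acts on at most two pairs, then}
\begin{equation}
\bigl|\av O_{K_0\Phi}+\av O_{K_1\Phi}-\av O_\Phi\bigr|\le2\eta\|O\|\;.
\label{eq:gentle}
\end{equation}
Indeed, split $\Phi$ into components $\Phi_x$ of definite $x$. The matrix element $\langle\Phi_{x'}|O|\Phi_x\rangle$ vanishes unless $x'=x^F$ for a subset $F$ of the pairs on which $O$ acts, and its magnitude is at most $\frac12\|O\|(\|\Phi_x\|^2+\|\Phi_{x'}\|^2)$. The measurement multiplies it by $K(x)\cdot K(x')=1-\frac12|K(x)-K(x')|^2$. On summing over $x$, each of the at most three nonempty sets $F$ contributes at most $\frac12\eta\|O\|$ to the change. The same argument applies to Bob's functions of $y$.

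The fourth estimate shows that sharpness is cheap. {\it If $t\le n/2$, then from any unit vector Alice can reach a sharp vector, with probability one, by an adaptive sequence of such measurements whose expected total disturbance satisfies}
\begin{equation}
\eta_A\le\frac{32\,t^2}{\gamma^2n^2}\;.
\label{eq:etaA}
\end{equation}
Splitting a probability distribution into concentrated pieces by repeated tilting is an idea from classical probability \cite{Eldan,Austin}. Here each tilt has to be realized as a measurement, and its disturbance paid for.

Alice stops as soon as the current normalized vector is sharp. Otherwise she picks a $u$ that violates Eq.~(\ref{eq:sharp}), with $m$ the current mean, and measures with nonnegative Kraus operators given by
\begin{equation}
K_1^2=\tfrac12e^{t(s_u-2)}\;,\qquad K_0^2=1-K_1^2\;.
\end{equation}
Because $|s_u|\le2$, both $K_1^2$ and the probability $q$ of outcome 1 lie between $\frac12e^{-4t}$ and $\frac12$. The function $\phi(\beta)=\ln\av{e^{\beta s_u}}$ is convex and vanishes at $\beta=0$, so the mean $m'$ after outcome 1 satisfies
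\begin{equation}
\frac{|m'-m|}{\sqrt n}\ge\frac{u\cdot(m'-m)}n=\phi'(t)\ge\frac{\phi(t)}t>\gamma\;,
\end{equation}
where $|\cdot|$ is the Euclidean norm. The Kraus operators commute with $x$, so the new mean, averaged over both outcomes, equals $m$. The round therefore raises the expected value of $|m|^2/n$ by at least $q\gamma^2$. This quantity always lies between 0 and 1, so the expected sum of $q$ over all rounds is at most $1/\gamma^2$. As $q\ge\frac12e^{-4t}$, the expected number of rounds is finite.

Reversing at most two entries of $x$ changes $s_u$ by at most $4/n$. It thus changes $K_1$ by at most $(e^{2t/n}-1)K_1\le4tK_1/n$. It changes $K_0$ by no more than it changes $K_1$, because $K_0^2+K_1^2=1$ and $K_0\ge K_1$ everywhere. The disturbance of the round is then at most $32t^2q/n^2$, and summing over rounds gives Eq.~(\ref{eq:etaA}).

We can now assemble the proof. Let $k$ be a positive integer, set
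\begin{equation}
\gamma=\Delta/16\;,\qquad t=24k/\Delta\;,
\label{eq:params}
\end{equation}
and suppose that $t^2\le n$, which implies $k\le t\le n/2$. All constants implied by $O(\cdot)$ depend only on $\rho$.

Take an optimal real ensemble $\{\Psi_e\}$ for $\rho^{\otimes n}$, and let Alice sharpen each member. Her record $T$ takes countably many values. It leaves subnormalized vectors $\Phi_{eT}$, each proportional to a sharp vector with its own $m$ and its own observable $r=m\cdot y/n$. Bob, who is told $m$, then splits $\Phi_{eT}$ into
\begin{equation}
\Xi_{eT}=\cos\theta(r)\,\Phi_{eT}\;,\qquad\Xi'_{eT}=\sin\theta(r)\,\Phi_{eT}\;,
\end{equation}
where $\theta$ equals 0 for $r\le0$, equals $\pi/2$ for $r\ge\Delta/4$, and is linear in between. Let $P=\sum_{e,T}\|\Xi_{eT}\|^2$ be the total weight of the poorly aligned branches.

Reversing at most two entries of $y$ changes $\theta$ by at most $8\pi/(\Delta n)$, so Bob's disturbance is $O(1/n^2)$. Let $\rho'$ be the density operator formed from all the $\Xi_{eT}$ and $\Xi'_{eT}$. Apply Eq.~(\ref{eq:gentle}) to every round, and pass to the limit of many rounds by bounded convergence. By Eq.~(\ref{eq:etaA}), an operator of unit norm on at most two pairs has expectations in $\rho'$ and in $\rho^{\otimes n}$ that differ by $O(t^2/n^2)$. In particular,
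\begin{equation}
\sum_i\tr(\rho'W_i)=n\cE(C_W)+O(t^2/n)\;,\qquad
\tr\bigl[\rho'(\overline N-\Delta)^2\bigr]=O(1/n)\;.
\label{eq:moments}
\end{equation}
For the second relation, note that $(\overline N-\Delta)^2$ is the average of the $n^2$ operators $(N_i-\Delta)(N_j-\Delta)$, and that those with $i\ne j$ have zero mean in $\rho^{\otimes n}$.

Next we count the entanglement that Alice removes. For given $e$, her measurements leave Bob's average state unchanged. The mean decrease in entanglement is thus the Holevo quantity of Bob's conditional states, which is at least the mutual information between $T$ and $y$ \cite{Holevo}. That mutual information is the relative entropy between the joint distribution of $(T,y)$ and the product of its marginals. Consider a test on $(T,y)$ that fails if $r<0$, passes if $r>0$, and tosses a fair coin if $r=0$.

This is the one place where reality of the ensemble enters. Since $\Psi_e$ is real, $y$ and $-y$ have equal probabilities, so under the product distribution the test fails with probability exactly $1/2$. If it fails with probability $\epsilon_e$ under the joint distribution, monotonicity of relative entropy bounds the mutual information below by $1-H(\epsilon_e)$. By concavity of $H$, the ensemble loses at least $1-H(\epsilon)$ ebits, where $\epsilon$ is the average of $\epsilon_e$. Furthermore, $\epsilon\le P$, because $\cos\theta=1$ wherever the test can fail.

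Bob's measurement does not raise the average entanglement, and $\cD(\Xi'_{eT})\ge0$. Equations~(\ref{eq:deltasum}) and (\ref{eq:moments}) therefore give
\begin{equation}
\delta_n\ge1-H(\epsilon)+\sum_{e,T}\cD(\Xi_{eT})-O(t^2/n)\;.
\label{eq:budget}
\end{equation}

It remains to show that the poorly aligned branches pay for $H(\epsilon)$. They are supported where $r\le\Delta/4$, so $\sum_{e,T}\av r_{\Xi_{eT}}\le\Delta P/4$. By the Cauchy-Schwarz inequality and Eq.~(\ref{eq:moments}),
\begin{equation}
\sum_{e,T}\av{\overline N}_{\Xi_{eT}}
\ge\Delta P-\sqrt{P\,\tr[\rho'(\overline N-\Delta)^2]}
\ge\tfrac34\Delta P-O(1/n)\;,
\end{equation}
where the last step uses $\sqrt{Pv}\le\Delta P/4+v/\Delta$. Now average Eq.~(\ref{eq:manypairs}) over $e$ and $T$, using the concavity of $p\ln(1/p)$. With the parameters~(\ref{eq:params}), each of $2\gamma$ and $(2k/t)\ln4$ is at most $\Delta/8$, and $2k/t=\Delta/12$. We obtain
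\begin{equation}
\sum_{e,T}\cD(\Xi_{eT})\ge
\frac{\lambda\Delta k}4\,P-\frac{\lambda\Delta}{12}\,P\ln\frac1P-O(k/n)\;.
\end{equation}
Substituting in Eq.~(\ref{eq:budget}), dividing the term linear in $P$ into halves, and using $P\ge\epsilon$ in one of them, we find
\begin{equation}
\delta_n\ge1+\left[\frac{\lambda\Delta k}8\,\epsilon-H(\epsilon)\right]
+\frac{\lambda\Delta}{12}\left[\frac{3k}2\,P+P\ln P\right]-O(k^2/n)\;.
\end{equation}

The unknown probabilities are eliminated by two elementary minimizations, $a\epsilon-H(\epsilon)\ge-\log_2(1+2^{-a})$ and $aP+P\ln P\ge-e^{-a-1}$. They leave
\begin{equation}
\delta_n\ge1-O\bigl(2^{-\lambda\Delta k/8}+e^{-k}+k^2/n\bigr)\;.
\end{equation}
Choose $k$ to be the least integer exceeding both $\ln n$ and $8(\log_2n)/(\lambda\Delta)$. The condition $t^2\le n$ then holds for all large $n$, and the finitely many remaining $n\ge2$ are covered by $\delta_n\ge0$ and a larger constant. Together with Eq.~(\ref{eq:sep}), this shows that whenever $C>C_W$,
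\begin{equation}
\ER(\rho^{\otimes n})\ge n\,\cE(C_W)+1-A\,\frac{(\ln n)^2}n\;,
\end{equation}
which completes the proof of Eq.~(\ref{eq:one}).

\section{Discussion}
\label{sec:disc}

Collecting the cases, we have for every state of two rebits
\begin{equation}
\ER(\rho^{\otimes n})=n\,H\!\left(\frac{1+\sqrt{1-C_W^2}}2\right)+
\begin{cases}
0\;,&C=C_W\;,\\[2pt]
1-O\bigl((\ln n)^2/n\bigr)\;,&C>C_W\;.
\end{cases}
\label{eq:final}
\end{equation}
The two concurrences thus have separate jobs. Wootters's concurrence sets the rate, and the concurrence of Caves, Fuchs, and Rungta decides whether a shared reference is needed. In particular, $\ER(\rho^{\otimes n})=n\ER(\rho)$ holds for all $n$ if and only if $C=C_W$.

The alternative can be read from the signature of $\tau$. By Eqs.~(\ref{eq:CFR}) and (\ref{eq:Wootters}), a state with $C>0$ has $C=C_W$ when just one eigenvalue of $\tau$ has the sign of $\tr\tau$, and it has $C>C_W$ when two do. If $\rho$ has full rank, $\tau$ inherits the signature $(2,2)$ of $\sigma_y\otimes\sigma_y$. The extra ebit is therefore present for every full-rank state that is entangled over the reals, and hence for almost all two-rebit states.

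For the states $\rho_\alpha$, which Ref.~\cite{CFR} identified as bound entangled over the reals, Eq.~(\ref{eq:alpha}) is exact at every $n$. It starts from $\cE(\alpha)$ at $n=1$ and tends to one ebit for any $\alpha>0$. In the limit, many copies of a barely entangled state hold as much entanglement as many copies of the maximally entangled state $\rho_1$.

The same dichotomy holds in all finite dimensions for real states that are separable over the complex numbers. If such a state equals its partial transpose, we can average a complex product decomposition over the transposes on both sides. This replaces each factor by its real part, so $\ER(\rho^{\otimes n})=0$. If it does not equal its partial transpose, it has a doubly antisymmetric component, and $\sigma_y\otimes\sigma_y$ has nonzero mean on some pair of local coordinate planes. Let each party project onto that plane, preparing $|0\rangle$ if the projection fails. The result is a two-rebit state with $C>0$, so Eq.~(\ref{eq:sep}) and $\ER\le\EC+1$ force $\ER(\rho^{\otimes n})\to1$.

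Several questions remain. For $C>C_W>0$ we have no closed formula at fixed $n\ge2$, and we do not know whether the convergence in Eq.~(\ref{eq:final}) is actually exponential. The constant term belongs to the ensemble minimum~(\ref{eq:roof}); the number of Bell pairs needed for preparation at a fixed error is a different quantity, with corrections that can be of order $\sqrt n$ \cite{AF}. Finally, $\ER(\rho^{\otimes n})-\EC(\rho^{\otimes n})$ lies between zero and one for real states of any dimension. It would be interesting to learn whether it can ever settle strictly between these values.

\end{document}
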